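# A short proof of the crystal theorems for set-valued decomposition tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and Tong constructed two crystals on set-valued decomposition tableaux: a $\mathfrak q_n$-crystal that is seminormal for $\mathfrak{gl}_n$, and a square root $\mathfrak q_n$-crystal. We derive both from one short exchange lemma about ascents and descents of subwords. The proof uses no earlier results on crystals or decomposition tableaux. It applies to every family of set-valued words defined by forbidding, in given intervals, subwords with given lengths and peak sets.

## 1. Introduction

Decomposition tableaux were introduced by Serrano [Se]. Grantcharov, Jung, Kang, Kashiwara and Kim modified the definition slightly and proved that these tableaux form a crystal for the queer Lie superalgebra $\mathfrak q_n$ [G+, Thm. 2.5]. Marberg and Tong [MT] extended this in two ways to the set $\mathsf{SetDecTab}_n(\lambda)$ of set-valued decomposition tableaux. Their first construction is modelled on one of Monical, Pechenik and Scrimshaw [MPS]. Their second uses operators of Yu [Yu]. All definitions are recalled in Section 2.

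**Theorem 1** ([MT, Thms. 3.8 and 4.18], in the arXiv numbering). *Let $\lambda$ be a strict partition.*

1. *The operators $e_i,f_i$, for $i\in\{\bar1,1,\dots,n-1\}$, are well defined on $\mathsf{SetDecTab}_n(\lambda)$. They make it a $\mathfrak q_n$-crystal that is seminormal as a $\mathfrak{gl}_n$-crystal.*
2. *There is a unique $\sqrt{\mathfrak q_n}$-crystal structure on $\mathsf{SetDecTab}_n(\lambda)$ for which the reverse row reading word is an embedding into the $\sqrt{\mathfrak q_n}$-crystal of set-valued words.*

**The known proof.** The proof in [MT] is the only one I know of. It uses two results from [G+]: the description of decomposition tableaux by four forbidden two-row configurations, and the crystal theorem for ordinary decomposition tableaux. Its core is a pair of four-part lemmas [MT, Lems. 3.12 and 3.13], one for raising and one for lowering. Each is proved by a case analysis of these configurations, and both parts of Theorem 1 depend on them. The later paper [MTY] quotes part 2 to obtain a Grothendieck positivity result, and [MSc] develops square root crystals further.

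**What is new.** We work directly with the definition of a decomposition tableau by longest hook subwords. The main observation is that Yu's operators cannot create a subword with a new pattern of ascents and descents (Lemma 4). This simplifies the proof in four ways.

- No tableau configurations are analysed.
- The lowering operators follow from the raising operators by a symmetry. Decomposition tableaux lack this symmetry, but the larger class of families that we consider has it.
- The exceptional move of the first crystal is the square of Yu's operator, so it needs no separate closure proof.
- Neither result of [G+] is needed. Closure of ordinary decomposition tableaux under the crystal operators is a special case.

The result is a more general statement, Theorem 2 below.

The model for Lemma 4 is the classical fact that crystal operators on ordinary words preserve the length of a longest weakly increasing subword (see [LLT]). Subwords of permutations with prescribed descents are studied in [St] and, through RSK, in [MSi]. We use no results from these sources.

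## 2. Definitions and the general theorem

Fix $n\ge2$; for $n=1$ there are no operators. We allow crystals to be empty.

### Words and tableaux

Let $W$ be the set of *set-valued words* $S=(S_1,\dots,S_m)$, where $\varnothing\ne S_p\subseteq[n]$. We call the positions $p$ *boxes*. The weight $\operatorname{wt}(S)\in\mathbb N^n$ records how many boxes contain each letter.

A *subword* of $S$ is a word $w_1\cdots w_l$ together with boxes $p_1<\dots<p_l$ such that $w_j\in S_{p_j}$. Thus it takes at most one letter from each box. Its *pattern* is the sequence in $\{\le,>\}^{l-1}$ of comparisons between consecutive letters. A *peak* is an index $1<j<l$ with $w_{j-1}\le w_j>w_{j+1}$.

A *hook word* has the form $u_1\ge\dots\ge u_h<\dots<u_l$, where $1\le h\le l$. The shifted diagram of $\lambda$ has boxes $(r,s)$ with $r\le s<r+\lambda_r$. A *decomposition tableau* is a filling of this diagram by letters such that each row $\rho_r$ is a hook word, and is a hook subword of maximal length in $\rho_{r+1}\rho_r$.

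The set $\mathsf{SetDecTab}_n(\lambda)$ consists of the fillings by nonempty subsets of $[n]$ such that every choice of one letter from each box gives a decomposition tableau. We identify a filling with its *reverse row reading word* in $W$, where $m=|\lambda|$: read row 1 from right to left, then row 2, and so on.

### Labels and matching

Fix $i\in[n-1]$. Label a box

- $A$ if it contains $i$ but not $i+1$;
- $B$ if it contains $i+1$ but not $i$;
- $C$ if it contains both.

Other boxes are unlabelled. To *relabel* a box is to change its intersection with $\{i,i+1\}$ accordingly.

Regard $B$ as "(" and $A$ as ")", ignore $C$, and match parentheses as usual. We use two evident properties of this matching. No matched pair encloses an unmatched $A$ or $B$, and no unmatched $B$ precedes an unmatched $A$.

Delete every matched pair together with everything it encloses, and call the remaining labelled boxes *free*. The free $A$'s and $B$'s are exactly the unmatched ones. The labels of the free boxes therefore factor uniquely as

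$$
(C^*A)^a\;C^k\;(BC^*)^b, \tag{1}
$$

where each $C^*$ is a possibly empty run of $C$'s. Call the $k$ boxes of the middle factor *central*. Clearly

$$
a-b=\operatorname{wt}(S)_i-\operatorname{wt}(S)_{i+1}. \tag{2}
$$

Since the deleted blocks are balanced, we also have:

> **(R)** If free boxes are relabelled so that still no free $B$ precedes a free $A$, then the matched pairs and the set of free boxes do not change.

### The operators

These are the operators of [MT]. Section 5 gives the translation from the notation used there. Every operator sends $0$ to $0$.

The *square root operators* on $W$ are defined as follows.

- If $k>0$, then $e'_i$ relabels the last central box as $A$. If $k=0<b$, it relabels the first unmatched $B$ as $C$. Otherwise it gives $0$.
- If $k>0$, then $f'_i$ relabels the first central box as $B$. If $k=0<a$, it relabels the last unmatched $A$ as $C$. Otherwise it gives $0$.
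- Using the labels for $i=1$, the operators $e'_{\bar1}$ and $f'_{\bar1}$ act on the first labelled box by $B\mapsto C\mapsto A\mapsto0$ and $A\mapsto C\mapsto B\mapsto0$, respectively. Both give $0$ if no box is labelled.

The *ordinary operators* are defined relative to a subset $F\subseteq W$. Let $S\in F$.

- If $b=0$, then $e_iS=0$. Otherwise let $p$ be the first unmatched $B$.
  - **(a)** Relabel $p$ as $A$, if the result lies in $F$.
  - **(b)** If it does not, relabel the last $C$ before $p$ as $A$, and relabel $p$ as $C$.
- If $a=0$, then $f_iS=0$. Otherwise let $p$ be the last unmatched $A$.
  - **(a)** Relabel $p$ as $B$, if the result lies in $F$.
  - **(b)** If it does not, relabel the first $C$ after $p$ as $B$, and relabel $p$ as $C$.
- Finally, $e_{\bar1}=(e'_{\bar1})^2$ and $f_{\bar1}=(f'_{\bar1})^2$.

We must prove that the box required in rule (b) exists and that the result lies in $F$.

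### The axioms

Let $\varepsilon_i(S)$ and $\varphi_i(S)$ be the numbers of times that $e_i$ and $f_i$ can be applied to $S$ without reaching $0$. Define $\varepsilon'_i$ and $\varphi'_i$ in the same way. Write $\mathbf v_1,\dots,\mathbf v_n$ for the standard basis of $\mathbb Z^n$. In (O1) and (S1) the index $i=\bar1$ is allowed, and is read as $1$ in the subscripts of $\mathbf v$.

A *$\mathfrak q_n$-crystal that is seminormal for $\mathfrak{gl}_n$* satisfies:

- **(O1)** $e_iS=U$ if and only if $f_iU=S$, and then $\operatorname{wt}(U)-\operatorname{wt}(S)=\mathbf v_i-\mathbf v_{i+1}$.
- **(O2)** For $i\in[n-1]$, both $\varepsilon_i$ and $\varphi_i$ are finite, and $\varphi_i-\varepsilon_i=\operatorname{wt}_i-\operatorname{wt}_{i+1}$.
- **(O3)** For $3\le i<n$, the operators $e_{\bar1},f_{\bar1}$ commute with $e_i,f_i$ and, when nonzero, preserve $\varepsilon_i,\varphi_i$.

A *$\sqrt{\mathfrak q_n}$-crystal* has weights in $\mathbb N^n$ and satisfies:

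- **(S1)** $e'_iS=U$ if and only if $f'_iU=S$. In that case $\operatorname{wt}(U)-\operatorname{wt}(S)$ is $\mathbf v_i$ if $\varepsilon'_i(S)$ is even, and $-\mathbf v_{i+1}$ if it is odd.
- **(S2)** For $i\in[n-1]$, both $\varepsilon'_i$ and $\varphi'_i$ are finite, and $\varphi'_i-\varepsilon'_i=2(\operatorname{wt}_i-\operatorname{wt}_{i+1})$.
- **(S3)** The primed version of (O3) holds.
- **(S4)** The sum $\varepsilon'_{\bar1}+\varphi'_{\bar1}$ is $0$ if $\operatorname{wt}_1=\operatorname{wt}_2=0$, and is $2$ otherwise.

Omitting the conditions on $\bar1$ gives the axioms for seminormal $\mathfrak{gl}_n$-crystals and for $\sqrt{\mathfrak{gl}_n}$-crystals.

### The general theorem

For each interval $I\subseteq[m]$, choose any set $P_I$ of patterns. Call a subword *forbidden* if, for some $I$, its boxes lie in $I$ and its pattern lies in $P_I$. The set $F$ of all $S\in W$ with no forbidden subword is an *avoidance family*. It is a *peak family* if membership in each $P_I$ depends only on the length and the peak set.

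**Theorem 2.** *Every avoidance family $F$ is a seminormal $\mathfrak{gl}_n$-crystal under the ordinary operators, and a $\sqrt{\mathfrak{gl}_n}$-crystal under the square root operators. If $F$ is a peak family, then the operators indexed by $\bar1$ extend these to a $\mathfrak q_n$-crystal and a $\sqrt{\mathfrak q_n}$-crystal.*

## 3. Three lemmas

**Lemma 3.** *The set $\mathsf{SetDecTab}_n(\lambda)$ is a peak family.*

*Proof.* A word is a hook word exactly when its reversal has no peak. Every subword of a filling extends to a choice of one letter from each box. So a filling lies in $\mathsf{SetDecTab}_n(\lambda)$ exactly when its reverse row reading word satisfies, for all $r$:

- row $r$ has no subword of length $\lambda_r$ with a peak;
- rows $r$ and $r+1$ together have no peak-free subword of length greater than $\lambda_r$.

Each row, and each pair of consecutive rows, is an interval in the reading order. ∎

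**Lemma 4 (exchange lemma).** *Let $F$ be an avoidance family, let $S\in F$, and let $p$ be the first unmatched $B$ of $S$. Suppose that adding $i$ to $S_p$ creates a forbidden subword $w$. Then:*

- *$k>0$, and the last central box $q$ is the last labelled box before $p$;*
- *$w$ takes $i+1$ from $q$ and $i$ from $p$, as consecutive letters.*

*Proof.* Since $S\in F$, the subword $w$ takes $i$ from $p$. Moreover, no subword of $S$ in the interval spanned by $w$ has the same pattern as $w$.

*Step 1: this $i$ is immediately preceded in $w$ by $i+1$.* Suppose not. Let $p=p_0<\dots<p_t$ be the boxes of the longest run of consecutive letters $i$ in $w$ that starts at $p$.

Each $p_j$ either contains $i+1$ or is labelled $A$. In the second case it is matched with a $B$ strictly between $p$ and $p_j$, because $p$ is an unmatched $B$. These partners are distinct from one another and from all the $p_j$. Hence at least $t+1$ boxes of $S$ in $[p,p_t]$ contain $i+1$.

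Replace the run by $t+1$ letters $i+1$ taken from such boxes. This gives a subword of $S$. The letter $x$ before the run, if any, is not $i+1$, so $x\le i\iff x\le i+1$. The letter $y$ after the run, if any, is not $i$, so $i\le y\iff i+1\le y$. The pattern is therefore unchanged, a contradiction.

*Step 2: locating the $i+1$.* Let $q$ be the box of this preceding $i+1$. No box strictly between $q$ and $p$ contains $i$, since otherwise $w$ could take its $i$ from that box instead of from $p$.

It follows that no box in $[q,p)$ is labelled $B$. Indeed, such a $B$ would be matched, by the choice of $p$, and its partner would be an $A$ strictly between $q$ and $p$.

So $q$ is labelled $C$, and the boxes between $q$ and $p$ are unlabelled. A matched pair enclosing $q$ would enclose $p$, so $q$ is free. By (1), it is the last central box. ∎

**Lemma 5.** *Let $F$ be a peak family, and use the labels for $i=1$. If $S,S'\in W$ differ only by relabelling the first labelled box $p$, then $S\in F$ if and only if $S'\in F$.*

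*Proof.* Let $w$ be a subword of one of these words but not of the other. Then $w$ takes a letter $w_j\in\{1,2\}$ from $p$, and replacing $w_j$ by $3-w_j$ gives a subword of the other word. It suffices to show that the peak set is unchanged.

If $j>1$, then $w_{j-1}\ge3>w_j$ for both values of $w_j$. So $j$ is never a peak, and whether $j-1$ is a peak is unaffected. If $j+1$ is a peak for one value of $w_j$, then $w_{j+1}>w_{j+2}\ge1$. Thus $w_{j+1}\ge2$, and $j+1$ is a peak for both values. No other index is affected. ∎

## 4. Proofs of the theorems

### Proof of Theorem 2

**Symmetry.** Reverse the order of the boxes and replace each letter $x$ by $n+1-x$. This involution of $W$ sends intervals to intervals and reverses patterns, so it sends avoidance families to avoidance families. On replacing $i$ by $n-i$, it interchanges $A$ with $B$ and raising operators with lowering operators. Hence anything proved about $e_i$ or $e'_i$, for all avoidance families and all $i\in[n-1]$, has a valid mirror statement about $f_i$ or $f'_i$.

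**The square root operators.** Let $S\in F$ and $e'_iS\ne0$. If $k>0$, then $e'_i$ deletes a letter, which creates no subword. If $k=0$, it adds $i$ to the first unmatched $B$, which creates no forbidden subword by Lemma 4. Thus $e'_iS\in F$. By symmetry, $F\sqcup\{0\}$ is also closed under $f'_i$.

By (R), the operator $e'_i$ acts on the factors of (1) as follows. If $k>0$, it turns the middle factor $C^k$ into a new last factor of the form $C^*A$. If $k=0$, it turns the first factor of the form $BC^*$ into the middle factor. The two moves of $f'_i$ are exactly the inverses of these. Consequently

$$
\varepsilon'_i(S)=2b+\delta,\qquad \varphi'_i(S)=2a+\delta,\qquad\text{where }\delta=\min(k,1).
$$

Together with (2), this gives (S1) and (S2) for $i\in[n-1]$.

**The ordinary operators.** Let $S\in F$ have $b>0$, and let $p$ be its first unmatched $B$. We show that $U=e_iS$ is defined, lies in $F$, and satisfies $f_iU=S$.

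In case (a), we have $U\in F$ by definition. By (R), the box $p$ is the last unmatched $A$ of $U$. Relabelling it as $B$ gives $S\in F$, so $f_iU=S$.

In case (b), relabelling $p$ as $A$ creates a forbidden subword $w$. Merely adding $i$ to $S_p$ creates the same subword, so Lemma 4 applies. Its box $q$ is the last $C$ before $p$, so rule (b) is defined. Since $q$ is the last central box, one application of $e'_i$ relabels $q$ as $A$, and a second relabels $p$ as $C$. Hence

$$
U=(e'_i)^2S\in F.
$$

By (R), the box $q$ is the last unmatched $A$ of $U$. Relabelling it as $B$ gives a word with $i+1$ in $q$ and $i$ in $p$ that agrees with $S$ in all other boxes. This word contains $w$, so it is not in $F$. Thus $f_i$ acts on $U$ by rule (b). The first $C$ after $q$ is $p$, so $f_iU=S$.

By symmetry, $f_i$ is also well defined and is undone by $e_i$. Both rules for $e_i$ change the weight by $\mathbf v_i-\mathbf v_{i+1}$, so (O1) holds. By (R), both rules change $(a,b)$ to $(a+1,b-1)$. Hence $\varepsilon_i=b$ and $\varphi_i=a$, and (O2) follows from (2).

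**The operators indexed by $\bar1$.** Let $F$ be a peak family. By Lemma 5, $F\sqcup\{0\}$ is closed under $e'_{\bar1}$ and $f'_{\bar1}$, and hence under their squares. Axiom (S4), and axioms (S1) and (O1) for $\bar1$, are read off from the string $B\mapsto C\mapsto A$.

These four operators inspect and alter only the letters $1$ and $2$. For $i\ge3$, the operators and string lengths indexed by $i$ involve only the letters $i$ and $i+1$, except for the test of membership in $F$ in rule (a). By Lemma 5, the outcome of that test is unaffected by relabelling the first box that meets $\{1,2\}$. This proves (O3) and (S3). ∎

### Proof of Theorem 1

By Lemma 3, Theorem 2 applies to $\mathsf{SetDecTab}_n(\lambda)$. It also applies to $W$, which is the peak family with nothing forbidden. This gives part 1 and the existence statement in part 2. Uniqueness holds because the reading word map is injective. ∎

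## 5. Agreement with the original definitions

**Square root operators.** The definition in [Yu, MT] writes `)` for $A$, `(` for $B$, and `)-(` for $C$, and pairs the parentheses. It then groups the characters into classes. A pair is joined with everything between its members, and the three characters of each `)-(` are joined. A class is a *right*, *left* or *combined form* if it has an unpaired `)` only, an unpaired `(` only, or both.

Each maximal block $B\cdots A$ deleted in forming (1) is balanced in this bracketing too, because its $C$'s occur at positive depth. No dash joins it to a character outside it. Deleting the block therefore changes neither the pairing of the other parentheses nor the first and last box of any of these forms.

After the deletions, adjacent boxes within each factor of (1) are joined by a pair `()`. What remains is one `)` for each factor $C^*A$, then `)(` if $k>0$, then one `(` for each factor $BC^*$. None of these can be paired. So the factors of (1) are the right forms, the combined form and the left forms.

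In [Yu, MT], the operator $e'_i$ removes $i+1$ at the end of the combined form. If there is none, it adds $i$ at the start of the first left form. The operator $f'_i$ is the mirror image. These are our rules.

**Ordinary operators.** For these, [MT] lists each box in decreasing order and matches individual letters. The letters $i+1$ and $i$ of a box labelled $C$ then match each other. So the unpaired letters are our unmatched $A$'s and $B$'s, and the rules (a) and (b) coincide with ours.

The operators $e_{\bar1}$ and $f_{\bar1}$ of [MT] change $2$ to $1$ and $1$ to $2$, respectively, in the first box meeting $\{1,2\}$. They vanish if that box contains both letters or lacks the letter to be changed. Thus they are the squares of $e'_{\bar1}$ and $f'_{\bar1}$.

**Two side assertions.** The definition in [MT] also states where the two boxes of rule (b) lie. If $q=(r,s)$ and $p=(r',s')$, then either $r'=r$ and $s>s'$, or $r'=r+1$ and $s<s'$.

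To see this, note that the forbidden subword $w$ of Lemma 4 lies in one row or in two consecutive rows. If $r'=r$, then $s>s'$ by the reading order. If $r'=r+1$, then $w$ passes directly from $q$ to $p$, so

$$
\lambda_r<|w|\le(r+\lambda_r-s)+(s'-r),
$$

which gives $s<s'$. The assertion for $f_i$ follows by inverting the move.

The statement in [MT] also notes that $\mathsf{SetDecTab}_n(\lambda)$ is nonempty when $\lambda$ has $\ell\le n$ parts. Fill row $r$ with $\{\ell+1-r\}$. A peak-free subword meeting both rows $r$ and $r+1$ takes only one letter from row $r$, so its length is at most $1+\lambda_{r+1}\le\lambda_r$.
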